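\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\a{{\mathfrak a}}
\def\b{{\mathfrak b}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\k{{\mathfrak k}}
\def\l{{\mathfrak l}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\t{{\mathfrak t}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CD{{\cal D}}
\def\CE{{\cal E}}
\def\CO{{\cal O}}
\def\CP{{\cal P}}
\def\Dir{{\sf D}}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\ph{\varphi}
\def\bs{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
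\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Holomorphic torsion and noncompact roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}

David Fried found that torsion invariants can be read off from closed geodesics. He proved this for the analytic torsion of real hyperbolic manifolds in \cite{Fried86} and for the holomorphic torsion of complex hyperbolic manifolds in \cite{Fried88}. The first result was carried to higher rank by Moscovici and Stanton \cite{MS91} and by Shen \cite{Shen}. The second was carried to all compact Hermitian locally symmetric spaces by Deitmar \cite{D11}, with an earlier version in \cite{D96}. His theorem says that a zeta function built from the closed geodesics is meromorphic in the plane. Its order at zero is given by Hodge numbers, and its leading coefficient there is an explicit multiple of the holomorphic torsion divided by the holomorphic $L^2$-torsion. Moscovici and Stanton \cite{MS18} have since admitted coefficients in a homogeneous bundle, for groups with one class of cuspidal maximal parabolic subgroups and under a further hypothesis.

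This paper gives a short proof of Deitmar's theorem, which is Theorem \ref{main} below. It covers every Hermitian symmetric space of noncompact type and every torsion-free uniform lattice, neat or not. In Section \ref{compare} we check that our zeta function and our constant are those of \cite{D11}.

The obstacle in higher rank is the following. The heat trace which defines the torsion mixes several families of geodesic terms, each with its own factor $e^{-ts_j^2}$. It therefore controls only a product $\prod_jZ_j\big((\la+s_j^2)^{1/2}\big)$, whereas the theorem is about $\prod_jZ_j(s+s_j)$. The factors have to be continued separately. In \cite{D11} this is done with the Lefschetz formula of \cite{D07}, which rests on the Hecht--Schmid character formula. The factors are then matched with the heat trace by means of Harish-Chandra's theory of orbital integrals and the fine structure of the parabolic subgroups.

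We separate the factors before doing any analysis. The virtual representation of the maximal compact subgroup $K$ which defines the torsion has the character
$$
\sum_\beta e^\beta\prod_{\alpha\ne\beta}(1-e^\alpha),
$$
where $\alpha$ and $\beta$ run over the positive noncompact roots. Inducing a single summand to $K$ by Weyl's formula gives a virtual bundle for each $\beta$. The geodesic terms in its heat trace all carry the same factor $e^{-ts_\beta^2}$, with $s_\beta=\langle\rho,\beta\rangle/|\beta|$. So each bundle yields one zeta function, and this is continued as for a Riemann surface. Besides standard facts on Lie groups and the heat equation, we use the heat kernel of a complex group, Parthasarathy's formula and the local equivariant index theorem. The Lefschetz formula, the Plancherel theorem and the theory of infinite dimensional representations are not needed.

Several ideas are borrowed. The splitting was suggested by K\"ohler's computation for Hermitian symmetric spaces of compact type \cite{Koe}, where a sum over the noncompact roots appears on the spectral side. Selberg zeta functions were continued with the help of virtual representations of $K$ by Bunke and Olbrich \cite{BO} in rank one and by Shen \cite{Shen} in fundamental rank one; see also \cite{MS91,MS18}. Lemma \ref{FJ} adapts Flensted-Jensen's reduction to the complex case \cite{FJ} to bundles. Its formula is the case $\ga=1$ of Bismut's formula for orbital integrals \cite{Bis}, which we do not use. Lemma \ref{descent} is the classical descent by the Abel transform. For the evaluation of orbital integrals by index theory compare \cite{HW}. The final passage from determinants to the special value follows \cite{D11}.

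\section{Notation}

Let $X$ be a Hermitian symmetric space of noncompact type and complex dimension $n$. Write $X=G/K$, where $G$ is the identity component of the isometry group. Then $K$ is connected and $G$ lies in the complex adjoint group $G_\C$. We fix a torsion-free uniform lattice $\Ga\subset G$ and a finite dimensional unitary representation $\omega$ of $\Ga$, and put $X_\Ga=\Ga\bs X$. Allowing $G$ a finite center, as in \cite{D11}, gives nothing new, because a torsion-free lattice acts faithfully on $X$.

Real Lie algebras carry a subscript $0$ and their complexifications do not. Let $\g=\k\oplus\p$ be the decomposition under the Cartan involution $\theta$. The metric of $X$ comes from an invariant form $\langle\ ,\ \rangle$ on $\g$ which is positive definite on $i\k_0\oplus\p_0$. Let $C$ be its Casimir operator. We have $\p=\p_+\oplus\p_-$, where $\p_+$ is the holomorphic tangent space. Thus the bundle of $(0,q)$-forms has fibre $\wedge^q\p_+$.

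Let $T$ be a maximal torus of $K$. Then $\t$ is a Cartan subalgebra of $\g$, and we identify $\t_\R=i\t_0$ with its dual. Choose positive roots $\Phi^+=\Phi_c^+\cup\Phi_n^+$ such that the noncompact ones, $\Phi_n^+$, are the weights of $\p_+$. Let $\rho=\rho_c+\rho_n$ be the half sum, and put
$$
D_c=\prod_{\alpha\in\Phi_c^+}(e^{\alpha/2}-e^{-\alpha/2}),\qquad
D_n=\prod_{\alpha\in\Phi_n^+}(e^{\alpha/2}-e^{-\alpha/2}),\qquad
\Pi=\prod_{\alpha\in\Phi^+}\alpha .
$$
The Weyl group $W$ of $K$ permutes $\Phi_n^+$, so it fixes $\rho_n$ and $D_n$. With an index $M$, such symbols refer to a reductive subgroup $M$.

\medskip
A unitary representation $\tau$ of $K$ defines a bundle on $X$ whose sections are the functions $\phi$ on $G$ with $\phi(xk)=\tau(k)^{-1}\phi(x)$. On these, $-C$ is the connection Laplacian plus a parallel endomorphism. For $\tau=\wedge^q\p_+$ it is the Hodge Laplacian, by Kuga's lemma \cite[II.2]{BW}. Write
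$$
e^{tC}\phi(x)=\int_Xh_t(x^{-1}y)\phi(y)\,dy,\qquad h_t(k_1xk_2)=\tau(k_1)h_t(x)\tau(k_2).
$$
We put $f_t^\chi=\tr h_t$ for $\chi=\tr\tau$, and extend this linearly in $\chi$. Two standard facts will be used for $G$ and for its reductive subgroups. For bounded $t$, the kernel $h_t$ and its derivatives satisfy Gaussian bounds \cite{Don}. A solution of the heat equation which is bounded on finite time intervals is determined by its initial value \cite{Dod}. We write $g_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}$ for the heat kernel of $\R$.

Let $\Theta^\chi(t)$ be the trace of $e^{tC}$ on the corresponding bundle over $X_\Ga$, twisted by $\omega$. For a virtual character $\chi$ it has the form $\sum_\la m(\la)e^{-t\la}$ with \emph{integers} $m(\la)$. Summing the kernel over $\Ga$ gives the trace formula
\begin{equation}\label{trace}
\Theta^\chi(t)=I^\chi(t)+\sum_{[\ga]\ne1}\tr\omega(\ga)\int_{\Ga_\ga\bs X}f_t^\chi(x^{-1}\ga x)\,dx .
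\end{equation}
Here $[\ga]$ runs over conjugacy classes, $\Ga_\ga$ is the centralizer, and
$$
I^\chi(t)=\dim\omega\,\vol(X_\Ga)\,f_t^\chi(1).
$$

Every $\ga\ne1$ in $\Ga$ is semisimple and not elliptic. When dealing with one such element, we conjugate in $G$ and assume that
$$
\ga=e^ak,\qquad 0\ne a\in\p_0,\quad k\in K,\quad \Ad(k)a=a .
$$
The closed geodesics in its class have length $l_\ga=|a|$. The centralizer of $a$ in $G$ is $L=\exp(\R a)\times M$, where $\m=\l\cap a^\perp=\k_M\oplus\p_M$ and $K_M=K\cap M$ is the centralizer of $a$ in $K$. Let $X_M^k$ be the fixed set of $k$ in $X_M=M/K_M$, and let $e_\ga$ be its Gauss--Bonnet density, which is a constant.

The closed geodesics in the class $[\ga]$ form the manifold $X_\ga=\Ga_\ga\bs(\R\times X_M^k)$, on which the circle $\R/l_\ga\Z$ acts by translation. Let $\mu_\ga$ be the order of the kernel of this action, and let $\chi_1(X_\ga)$ be the orbifold Euler characteristic of the orbit space. For neat $\Ga$ these are the numbers used in \cite{D11}. By the Gauss--Bonnet theorem,
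\begin{equation}\label{GB}
\vol(X_\ga)\,e_\ga=\chi_1(X_\ga)\,l_\ga/\mu_\ga .
\end{equation}

Let $\b_0$ be maximal abelian in the centralizer of $k$ in $\k_{M,0}$. The centralizer of $\b$ in $\g_\ga$ is a Cartan subalgebra $\h=\a\oplus\b$ of $\g_\ga$, hence of $\g$, with $a\in\a\subset\p$. We call $\dim\a$ the \emph{split rank} of $\ga$, and write $\CE(\Ga)$ for the set of classes of split rank one. For these, $\b$ is a Cartan subalgebra of $\m$ and of the centralizer $\m_k$. Let $W_\ga$ be the Weyl group of $(\m_k,\b)$.

\section{Meromorphic continuation}

\subsection{The zeta functions}

For a virtual character $\ph$ of $T$ put
$$
\Ind\ph=D_c^{-1}\sum_{w\in W}\det(w)\,w(e^{\rho_c}\ph).
$$
By Weyl's character formula this is a virtual character of $K$. It equals $\ph$ if $\ph$ is $W$-invariant. Let
$$
\Lambda=\det(1-\,\cdot\mid\p_+)=\prod_{\alpha\in\Phi_n^+}(1-e^\alpha)=(-1)^ne^{\rho_n}D_n .
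$$
For each $\beta\in\Phi_n^+$ we define
$$
\chi_\beta=\Ind\Big(\Lambda\,\frac{e^\beta}{1-e^\beta}\Big),\qquad
s_\beta=\frac{\langle\rho,\beta\rangle}{|\beta|}>0 .
$$
Explicitly,
\begin{equation}\label{chib}
D_c\,\chi_\beta=\sum_{w\in W}\det(w)\,e^{w\rho_c+w\beta}\prod_{\alpha\in\Phi_n^+,\ \alpha\ne w\beta}(1-e^\alpha).
\end{equation}

\begin{lemma}\label{split}
We have $\displaystyle\sum_{\beta\in\Phi_n^+}\chi_\beta=\sum_{q=0}^nq(-1)^{q+1}\tr\wedge^q\p_+$.
\end{lemma}

\prf Differentiate $\prod_\alpha(1-xe^\alpha)=\sum_q(-x)^q\tr\wedge^q\p_+$ at $x=1$. This shows that the right hand side equals $\sum_\beta\Lambda e^\beta/(1-e^\beta)$ on $T$. Being $W$-invariant, it is fixed by $\Ind$.\qed

For $[\ga]\in\CE(\Ga)$ define the \emph{monodromy factor}
$$
L_\beta(\ga)=\lim_{Y\to0}\frac1{|W_\ga|}\sum_{w\in W_\ga}\frac{\chi_\beta(ke^{wY})}{\det(1-ke^{wY}\mid\p_M)},
$$
where $Y$ runs through generic elements of $\b_0$. The existence of the limit is part of Proposition \ref{orbital}. For regular $\ga$ one simply has $L_\beta(\ga)=\chi_\beta(k)/\det(1-k\mid\p_M)$. Put
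$$
A_\beta(\ga)=\frac{\chi_1(X_\ga)\,L_\beta(\ga)}{\mu_\ga\,|\det(1-\ga\mid\g/\l)|^{1/2}} .
$$

\begin{theorem}\label{cont}
For each $\beta\in\Phi_n^+$ the series in
$$
Z_\beta(s)=\exp\Big(-\sum_{[\ga]\in\CE(\Ga)}\tr\omega(\ga)\,A_\beta(\ga)\,e^{-sl_\ga}\Big)
$$
converges absolutely in a right half plane, and $Z_\beta$ extends to a meromorphic function on $\C$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Computation of characters}

\begin{lemma}\label{restr}
Let $\ga=e^ak$ be as above.
\begin{itemize}
\item[\rm(a)] If the split rank is at least two, then $\chi_\beta$ vanishes on $kK_M^0$.
\item[\rm(b)] If the split rank is one, then some $z\in k\exp\b_0$ centralizes $\m$, and
\begin{equation}\label{dirac}
\chi_\beta(ze^Y)=\frac{D_{M,n}(Y)}{D_{M,c}(Y)}\sum_\nu c_\nu e^{\nu(Y)},\qquad Y\in\b_0 .
\end{equation}
The sum is finite, and each $\nu\in i\b_0^*$ in it satisfies $|\nu|^2=|\rho|^2-s_\beta^2$.
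\end{itemize}
\end{lemma}

\prf (a) Every element of $kK_M^0$ is conjugate to an element of $k\exp\b_0$, see \cite[IV.4]{BtD}. So it suffices to treat a generic $k'\in k\exp\b_0$. Its centralizer $\g_{k'}$ is the sum of $\h$ and of root spaces for roots which vanish on $\b$. As $\theta$ sends such a root to its negative, the trace of $\theta$ on $\g_{k'}$ is $\dim\b-\dim\a$.

Now conjugate $k'$ into $T$. Let $r_c$ and $r_n$ be the numbers of roots $\alpha$ in $\Phi_c^+$ and $\Phi_n^+$ with $e^\alpha(k')=1$. The same trace equals $\dim\t+2r_c-2r_n$. Hence $r_n-r_c=\dim\a\ge2$. At $k'$ the right hand side of (\ref{chib}) vanishes to order at least $r_n-1$, while $D_c$ vanishes to order exactly $r_c$. Thus $\chi_\beta(k')=0$.

(b) The element $k$ acts on the root spaces of $(\m,\b)$ by scalars of modulus one. Since the simple roots are linearly independent, $z$ exists.

After conjugation in $K$ we may assume that $\b$ is a hyperplane in $\t$. It annihilates $a\in\p$, so it is the kernel of a root $\delta\in\Phi_n^+$, and no root other than $\pm\delta$ vanishes on it. The centralizer of a torus in $K$ is connected, so that of $\b$ is $T$. Hence $z\in T$. As $z$ fixes $a\in\g_\delta\oplus\g_{-\delta}$, we have $e^\delta=1$ on $z\exp\b_0$. There only the terms of (\ref{chib}) with $w\beta=\delta$ survive. Using $w\rho_c-\rho_c=w\rho-\rho$, we get
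$$
\chi_\beta(ze^Y)=J(Y)\sum_{w\beta=\delta}c_we^{\langle w\rho,Y\rangle},
$$
with constants $c_w$ and
$$
J(Y)=e^{-\langle\rho,Y\rangle}\,
\frac{\prod_{\alpha\in\Phi_n^+,\,\alpha\ne\delta}(1-e^\alpha)}{\prod_{\alpha\in\Phi_c^+}(1-e^{-\alpha})}(ze^Y).
$$
For $w\beta=\delta$, the restriction of $w\rho$ to $\b=\delta^\perp$ has squared length $|\rho|^2-s_\beta^2$.

It remains to identify $J$. The identity $(1-x)^2=-x(1-x)(1-x^{-1})$ shows that $J^2$ is a constant multiple of
$$
{\det}'(1-ze^Y\mid\p)\,\big/\,{\det}'(1-ze^Y\mid\k),
$$
where the prime means that the zero weight space of $\b$ is omitted. The map $\ad a$ is a $K_M$-isomorphism from $\k/\k_M$ onto $\p/(\p_M\oplus\C a)$. So we may replace $\p$ and $\k$ by $\p_M$ and $\k_M$, on which $z$ acts trivially. Thus $J^2$ is a constant multiple of $(D_{M,n}/D_{M,c})^2$. Both functions are meromorphic on $\b$, so $J$ is a constant multiple of $D_{M,n}/D_{M,c}$.\qed

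\subsection{The local trace of the heat kernel}

We begin with the value at the identity.

\begin{lemma}\label{FJ}
There is a constant $\kappa$, independent of $\chi$ and $t$, such that
$$
f_t^\chi(1)=\kappa\,t^{-\dim\g/2}e^{-t|\rho|^2}\int_{\t_\R}\frac{\Pi D_c}{D_n}(Y)\,\chi(e^Y)\,e^{-|Y|^2/4t}\,dY .
$$
For each $\tau$ there is $c>0$ with $\|h_t(e^Y)\|\le c\,t^{-n}e^{ct-|Y|^2/4t}$ for all $Y\in\p_0$ and $t>0$.
\end{lemma}

\prf Let $x\mapsto x^*$ be the antiholomorphic anti-automorphism of $G_\C$ which is the identity on $\CP=\exp(i\k_0\oplus\p_0)$. Under the action $p\mapsto xpx^*$, the set $\CP$ is the symmetric space of $G_\C$. We normalize its metric by $\dist(1,e^Z)=|Z|$. Its geodesics are the curves $xe^{sZ}x^*$, and $C=\sum Z_i^2$ for an orthonormal basis of $i\k_0\oplus\p_0$. So if $F$ is holomorphic near a point of $\CP$, the Laplace--Beltrami operator of $\CP$ sends $F|_\CP$ to $(CF)|_\CP$. The heat kernel of $\CP$ is elementary \cite{Gan}. It is the invariant kernel with
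$$
p_t(1,e^Z)=(4\pi t)^{-\dim\g/2}\,e^{-t|\rho|^2-|Z|^2/4t}\,\frac{\Pi}{D_cD_n}(Z),\qquad Z\in\t_\R .
$$
The last factor lies between $0$ and $1$.

Extend $\tau$ holomorphically to $K_\C$ and put
$$
F_t(p)=\int_{\exp i\k_0}p_t(p,q)\,\tau(q)\,dq ,
$$
using the Riemannian measure of the $K_\C$-orbit $\exp i\k_0$. Then $F_t$ solves the heat equation on $\CP$ and is therefore real analytic in $p$. It satisfies $F_t(xpx^*)=\tau(x)F_t(p)\tau(x^*)$ for $x\in K_\C$. We claim that $h_t$ equals the function $H_t$ on $G$ given by
$$
H_t(e^Yk)=F_t(e^Y)\tau(k),\qquad Y\in\p_0,\ k\in K .
$$

As $\CP$ is totally real of maximal dimension, $F_t$ extends holomorphically to a neighborhood of $e^Y$ in $G_\C$. The identity $F_t(x_1px_2)=\tau(x_1)F_t(p)\tau(x_2)$, for $x_1,x_2\in K_\C$ near $1$, holds when $x_2=x_1^*$ and $p\in\CP$. By holomorphy it holds throughout. So the extension agrees with $H_t$ on $G$ near $e^Y$, and therefore $\partial_tH_t=CH_t$.

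Nonpositive curvature gives $\dist(e^Y,e^Z)^2\ge|Y|^2+|Z|^2$ for $Y\in\p_0$ and $Z\in i\k_0$. Since $\tau(e^Z)$ and the density of $dq$ grow at most exponentially in $Z$, the stated bound holds for $H_t$. Rescaling $Y$ and $Z$ by $\sqrt t$, we see by dominated convergence that $t^nH_t(e^{\sqrt tY})$ tends to $(4\pi)^{-n}e^{-|Y|^2/4}$ times the identity matrix as $t\to0$. So $H_t$ is an approximate identity, and $H_t=h_t$ by uniqueness.

Finally evaluate $\tr F_t(1)$ in polar coordinates on $\exp i\k_0$, where the density is a constant times $D_c^2$.\qed

Now let $\ga=e^ak$. Write $f_t^{M,\chi}$ for the analogue of $f_t^\chi$ on $M$, formed with $\chi|_{K_M}$. Let $\CO_k(f)$ be the orbital integral on $M$ at $k$. We normalize it as the integral of $f(x^{-1}kx)$ over a fibre of the orthogonal projection $X_M\to X_M^k$, with respect to the quotient of the Riemannian measures.

\begin{lemma}\label{descent}
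For every virtual character $\chi$ of $K$,
$$
\int_{\Ga_\ga\bs X}f_t^\chi(x^{-1}\ga x)\,dx=
\frac{\vol(X_\ga)\,g_t(l_\ga)}{|\det(1-\ga\mid\g/\l)|^{1/2}}\;e^{-t(|\rho|^2-|\rho_M|^2)}\,\CO_k(f_t^{M,\chi}).
$$
This is zero if $\chi$ vanishes on $kK_M^0$.
\end{lemma}

\prf Let $\n_0$ be the sum of the positive eigenspaces of $\ad a$. Put $N=\exp\n_0$ and $l^{\rho_N}=|\det(l\mid\n)|^{1/2}$ for $l\in L$, so that $|\rho_N|^2=|\rho|^2-|\rho_M|^2$. Writing the points of $X$ as $luK$ with $l\in L$ and $u\in N$, we have $dx=dl\,du$ for a Haar measure $du$.

A section $\phi$ over $L/K_M$ extends to $X$ by $\tilde\phi(ulk')=l^{\rho_N}\tau(k')^{-1}\phi(l)$, for $k'\in K$. Since $C\equiv C_L-2\rho_N$ modulo $\n U(\g)$, the section $C\tilde\phi$ is the extension of $(C_L-|\rho_N|^2)\phi$. Let $\phi$ have compact support. By uniqueness of bounded solutions, $e^{tC}\tilde\phi$ is the extension of $e^{-t|\rho_N|^2}e^{tC_L}\phi$. Evaluation at $1$ gives
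$$
l^{\rho_N}\int_Nh_t(lu)\,du=e^{-t|\rho_N|^2}h_t^L(l),
$$
where $h_t^L$ is the heat kernel of $L$.

If $l$ is conjugate to $\ga$ in $L$, then $u\mapsto l^{-1}u^{-1}lu$ is a diffeomorphism of $N$ with Jacobian $|\det(1-\ga^{-1}\mid\n)|$. This number times $\ga^{\rho_N}$ is $|\det(1-\ga\mid\g/\l)|^{1/2}$. Further, $\Ga_\ga\subset L$ and $h_t^L(e^am)=g_t(l_\ga)h_t^M(m)$ for $m\in M$. The formula follows by integrating first over $N$, then over the fibres of $X_M\to X_M^k$, and then over $X_\ga$.

For the last claim, replace $M$ by the group generated by $k$ and $M^0$. The indicator function of $kM^0$ is a linear combination of characters $\eta$ of the finite cyclic group $M/M^0=K_M/K_M^0$, and $f_t^{M,\eta\chi}=\eta f_t^{M,\chi}$. So the restriction of $f_t^{M,\chi}$ to $kM^0$ depends only on the restriction of $\chi$ to $kK_M^0$.\qed

\begin{proposition}\label{orbital}
For $\ga\ne1$ in $\Ga$,
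$$
\int_{\Ga_\ga\bs X}f_t^{\chi_\beta}(x^{-1}\ga x)\,dx=
\begin{cases}
A_\beta(\ga)\,l_\ga\,g_t(l_\ga)\,e^{-ts_\beta^2}&\text{if }[\ga]\in\CE(\Ga),\\
0&\text{otherwise.}
\end{cases}
$$
\end{proposition}

\prf The second case follows from Lemmas \ref{restr}(a) and \ref{descent}. In the first case write $k=zk_0$, with $z$ as in Lemma \ref{restr}(b) and $k_0\in\exp\b_0$. Splitting representations into eigenspaces of $z$ shows that $m\mapsto f_t^{M,\chi_\beta}(zm)$ is the heat function of $M^0$ attached to the class function $\chi_\beta(z\,\cdot)$ on $K_M^0$.

The function $D_{M,n}$ is the supercharacter of the spin module $S$ of $\p_M$. It is invariant under the Weyl group of $K_M^0$, so the sum in (\ref{dirac}) is skew under that group. By Weyl's character formula, $\chi_\beta(z\,\cdot)$ is a linear combination of supercharacters $\psi$ of $K_M^0$-modules $S\otimes\tau$. Here $\tau$ is an irreducible representation of the spin cover, with highest weight $\nu-\rho_{M,c}$ for some $\nu$ from (\ref{dirac}). By Parthasarathy's formula \cite[\S3]{Par}, the Dirac operator $\Dir$ of $X_M$ twisted by $\tau$ satisfies $\Dir^2=-C_M+|\nu|^2-|\rho_M|^2$. Hence
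$$
e^{-t(|\rho|^2-|\rho_M|^2)}\,e^{tC_M}=e^{-ts_\beta^2}\,e^{-t\Dir^2}.
$$
In view of Lemma \ref{descent} and (\ref{GB}), it suffices to show that
\begin{equation}\label{index}
\CO_{k_0}(\str e^{-t\Dir^2})=e_\ga\lim_{Y\to0}\frac1{|W_\ga|}\sum_{w\in W_\ga}\Psi(wY),
\end{equation}
where $\Psi(Y)=\psi(k_0e^Y)/\det(1-k_0e^Y\mid\p_M)$.

Orbital integrals are invariant under conjugation, so they vanish on commutators. The operator $\Dir^2e^{-t\Dir^2}$ is half the supercommutator of $\Dir e^{-t\Dir^2/2}$ with itself. So the left hand side of (\ref{index}) does not depend on $t$.

Let $t\to0$. By the Gaussian bound, only a neighborhood of $X_M^k$ contributes. The local equivariant index theorem \cite[Theorems 6.11 and 6.16]{BGV} says that the supertrace of the kernel of $k_0e^{-t\Dir^2}$ on the diagonal converges to a measure on the fixed set. This measure is the top degree part of the Atiyah--Singer form
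$$
\frac{\ch_{k_0}(S^+\otimes\tau-S^-\otimes\tau)}{\ch_{k_0}(\wedge_{-1}T_\C X_M)}\;\mathrm{Euler}(X_M^k).
$$
In our case this is the Chern--Weil form of the invariant function $\Psi\cdot\Pf$, where $\Pf$ is the Pfaffian on $\p_M\cap\m_k$. The function is analytic at $0$, since $\Pf$ cancels the poles of $\Psi$. The Euler form is the Chern--Weil form of $\Pf$.

The ratio of these two invariant top forms does not change when we pass to the compact dual of $X_M^k$, whose curvature has the opposite sign. There it is the ratio of their integrals. Let $W'$ be the Weyl group of $\k_M\cap\m_k$. The fixed points of $\exp\b_0$ on the dual are indexed by $W'\bs W_\ga$. By the localization formula \cite[\S7.2]{BGV}, the two integrals are
$$
\lim_{Y\to0}\sum_{w\in W'\bs W_\ga}\Psi(wY)\qquad\text{and}\qquad|W'\bs W_\ga| .
$$
As $\Psi$ is $W'$-invariant, this proves (\ref{index}).\qed

\subsection{The global trace of the heat kernel}

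Write $\Theta_\beta$ and $I_\beta$ for $\Theta^\chi$ and $I^\chi$ with $\chi=\chi_\beta$.

\begin{proposition}\label{global}
We have
$$
\Theta_\beta(t)-I_\beta(t)=e^{-ts_\beta^2}\sum_{[\ga]\in\CE(\Ga)}\tr\omega(\ga)\,A_\beta(\ga)\,l_\ga\,g_t(l_\ga).
$$
For suitable $c,\varepsilon>0$, the sum of the absolute values of the terms is at most $c\,e^{ct-\varepsilon/t}$ for all $t>0$.
\end{proposition}

\prf The identity is (\ref{trace}) combined with Proposition \ref{orbital}. For $\ga\ne1$ the numbers $y=\dist(x,\ga x)$ have a lower bound $y_0>0$. For large $R$, the sum of $e^{-Ry}$ over $\Ga$ is bounded uniformly in $x$, because volumes of balls grow at most exponentially. Now use the bound of Lemma \ref{FJ} and the inequality $y^2/4t\ge y_0^2/8t+Ry-2R^2t$.\qed

Let $\Sigma_\beta$ be the family, counted with multiplicity, of the numbers
$$
-s_\beta+j|\beta|\quad(j\ge0)\qquad\text{and}\qquad s_\beta+j|\beta|\quad(j\ge1).
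$$

\begin{lemma}\label{identity}
There is an odd polynomial $Q$, with integer values on $\Sigma_\beta$, such that
$$
I_\beta(t)=e^{-ts_\beta^2}\int_0^\infty\Big(\sum_{x\in\Sigma_\beta}e^{-xy}\Big)\,Q(\partial_y)g_t(y)\,dy .
$$
As $t\to\infty$, we have $I_\beta(t)=Q(-s_\beta)+O(e^{-\varepsilon t})$ for some $\varepsilon>0$.
\end{lemma}

\prf Let $\ph$ be either $e^\beta/(1-e^\beta)$ or a character $e^\mu$ of $T$, and put $\chi=\Ind(\Lambda\ph)$. Then
$$
\frac{\Pi D_c}{D_n}\,\chi=(-1)^n\sum_{w\in W}w(\Pi e^\rho\ph).
$$
Each term is smooth on $\t_\R$, because $\beta$ divides $\Pi$. Let $G_t$ be the Euclidean heat kernel of $\t_\R$. The polynomial $\Pi$ is harmonic and homogeneous of degree $(\dim\g-\dim\t)/2$, so $\Pi G_t=(2t)^{\deg\Pi}\,\Pi(-\partial)G_t$. By Lemma \ref{FJ} there is a constant multiple $d$ of $\Pi$, independent of $\ph$, with
\begin{equation}\label{Ichi}
I^\chi(t)=e^{-t|\rho|^2}\int_{\t_\R}e^\rho\ph\cdot d(-\partial)G_t\;dY .
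\end{equation}

First take $\ph=e^\mu$. Integration by parts gives $I^\chi(t)=d(\rho+\mu)\,e^{t(|\rho+\mu|^2-|\rho|^2)}$. The character $\chi=\Lambda\Ind e^\mu$ vanishes on every $K_M$, since $K_M$ fixes the nonzero $\p_+$-component of $a$. So $\Theta^\chi=I^\chi$, by (\ref{trace}) and Lemma \ref{descent}. Comparing coefficients, we see that $d(\rho+\mu)$ is an integer.

Now take $\ph=e^\beta/(1-e^\beta)$, and put
$$
Q(x)=d\big(\rho+(x-s_\beta)\beta/|\beta|\big).
$$
This polynomial is odd, because $\Pi$ is skew under the reflection in $\beta$. Its values $Q(s_\beta+j|\beta|)=d(\rho+j\beta)$ are integers for all $j\in\Z$, so it is integral on $\Sigma_\beta$. In (\ref{Ichi}) write $Y=y\beta/|\beta|+Y'$ with $Y'\perp\beta$. As $\ph$ does not depend on $Y'$, we can integrate by parts in $Y'$ and obtain
$$
I_\beta(t)=e^{-ts_\beta^2}\int_\R\frac{e^{(s_\beta+|\beta|)y}}{1-e^{|\beta|y}}\;Q(-\partial_y)g_t(y)\,dy .
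$$
The function $Q(-\partial_y)g_t=-Q(\partial_y)g_t$ is odd. Folding the integral onto $y>0$ produces the factor
$$
\frac{e^{s_\beta y}+e^{-(s_\beta+|\beta|)y}}{1-e^{-|\beta|y}}=\sum_{x\in\Sigma_\beta}e^{-xy},
$$
which proves the formula.

Since $Q$ is odd, there is $c\ge3/2$ with
\begin{equation}\label{Qbound}
|Q(\partial_y)g_t(y)|\le c\,|y|\,(t^{-3/2}+t^{-c})\,e^{-y^2/8t}.
\end{equation}
The terms with $x\ge0$ add up to $O(1+1/y)$, so they contribute $O(1)$ to the integral as $t\to\infty$. For each of the finitely many $x<0$ we extend the integral to $\R$, with an error $O(1)$, and get $Q(x)e^{tx^2}$. Among these $x$, the number $-s_\beta$ occurs once, and all others have $|x|<s_\beta$. The last claim follows.\qed

\subsection{Proof of Theorem \ref{cont}}

For $y,s>0$ we have the elementary integrals
$$
\int_0^\infty g_t(y)\,e^{-ts^2}\,\frac{dt}t=\frac{e^{-sy}}y,\qquad
\int_0^\infty g_t(y)\,e^{-ts^2}\,dt=\frac{e^{-sy}}{2s}.
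$$
The first, together with Proposition \ref{global}, shows that for large real $s$ the series defining $Z_\beta$ converges absolutely and
\begin{equation}\label{logZ}
\log Z_\beta(s)=-\int_0^\infty\big(\Theta_\beta(t)-I_\beta(t)\big)\,e^{-t(s^2-s_\beta^2)}\,\frac{dt}t .
\end{equation}
Let $\CD=-\frac1{2s}\frac d{ds}$, so that $\CD e^{-ts^2}=te^{-ts^2}$. For a large integer $r$ we get
$$
\CD^r\Big(\frac1{2s}\frac{Z_\beta'}{Z_\beta}\Big)=\int_0^\infty t^r\big(\Theta_\beta(t)-I_\beta(t)\big)\,e^{-t(s^2-s_\beta^2)}\,dt ,
$$
and the two terms can now be integrated separately.

Write $\Theta_\beta(t)=\sum_\la m(\la)e^{-t\la}$. By Weyl's law there is a quotient $E$ of Weierstrass products of genus $r$ which has order $m(\la)$ at each point $-\la$. With $F(s)=E(s^2-s_\beta^2)$, the term $\Theta_\beta$ contributes
$$
r!\sum_\la\frac{m(\la)}{(s^2-s_\beta^2+\la)^{r+1}}=\CD^r\Big(\frac1{2s}\frac{F'}F\Big).
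$$

For the term $I_\beta$, fix $s_0>s_\beta$. The second elementary integral gives
$$
\int_0^\infty t^r\,Q(\partial_y)g_t(y)\,e^{-ts^2}\,dt=-\CD^r\Big(\frac{Q(s)}{2s}\,(e^{-sy}-e^{-s_0y})\Big).
$$
Here $e^{-s_0y}$ could be inserted because $\CD^r$ annihilates $Q(s)/2s$, which is a polynomial in $s^2$. We multiply by $\sum_xe^{-xy}$ and integrate over $y>0$. By (\ref{Qbound}), Fubini's theorem applies for large $r$ and $s$. So by Lemma \ref{identity} the term $-I_\beta$ contributes
$$
\CD^r\Big(\frac{Q(s)}{2s}\sum_{x\in\Sigma_\beta}\Big(\frac1{s+x}-\frac1{s_0+x}\Big)\Big).
$$

The kernel of $\CD^r$ consists of polynomials in $s^2$. Therefore
$$
\frac{Z_\beta'}{Z_\beta}(s)=\frac{F'}F(s)+Q(s)\sum_{x\in\Sigma_\beta}\Big(\frac1{s+x}-\frac1{s_0+x}\Big)+\text{polynomial}.
$$
The right hand side is meromorphic on $\C$, with simple poles and integer residues. Hence $Z_\beta$ extends meromorphically.\qed

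\section{Holomorphic torsion}

\subsection{Torsion and $L^2$-torsion}

Let $\Delta_{0,q,\omega}$ be the Hodge Laplacian on $(0,q)$-forms on $X_\Ga$ with values in the flat bundle of $\omega$, and let $h_{0,q}(X_\Ga,\omega)$ be the dimension of its kernel. Let $\tilde\Delta_{0,q}$ be the Hodge Laplacian of $X$. Its $\Ga$-trace $\tr_\Ga$ is the integral of the pointwise trace over a fundamental domain, and the $\Ga$-dimension of its kernel is the $L^2$-Hodge number $h^{(2)}_{0,q}(X_\Ga)$. Put
$$
\Theta(t)=\sum_qq(-1)^{q+1}\tr e^{-t\Delta_{0,q,\omega}},\qquad
\Theta^{(2)}(t)=\sum_qq(-1)^{q+1}\tr_\Ga e^{-t\tilde\Delta_{0,q}} .
$$
As $t\to\infty$, these tend to the same weighted sums of Hodge numbers and of $L^2$-Hodge numbers. By Lemma \ref{split},
\begin{equation}\label{sums}
\Theta=\sum_\beta\Theta_\beta,\qquad\dim\omega\cdot\Theta^{(2)}=\sum_\beta I_\beta .
\end{equation}
Both limits are approached exponentially fast, the second by Lemma \ref{identity}.

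The \emph{holomorphic torsion} \cite{RS} is $T_{hol}(X_\Ga,\omega)=\prod_q{\det}'(\Delta_{0,q,\omega})^{q(-1)^{q+1}}$. In other words,
$$
\log T_{hol}(X_\Ga,\omega)=-\frac d{dz}\Big|_{z=0}\ \frac1{\Ga(z)}\int_0^\infty t^{z-1}\big(\Theta(t)-\Theta(\infty)\big)\,dt ,
$$
by analytic continuation from large $\operatorname{Re}z$. The same formula with $\Theta^{(2)}$ defines the \emph{holomorphic $L^2$-torsion} $T^{(2)}_{hol}(X_\Ga)$. It is the corresponding product of $L^2$-determinants, as in \cite{Lott,D11}.

\subsection{The holomorphic torsion zeta function}

Let $n_\beta$ be the order of $Z_\beta$ at $s_\beta$, and put
$$
c(X_\Ga,\omega)=\prod_{\beta\in\Phi_n^+}(2s_\beta)^{n_\beta}.
$$

\begin{theorem}\label{main}
The function
$$
Z_\omega(s)=\prod_{\beta\in\Phi_n^+}Z_\beta(s+s_\beta)
$$
has a meromorphic continuation to $\C$. Its order at $s=0$ is
$$
n_0=\sum_{q=0}^nq(-1)^{q+1}\Big(h_{0,q}(X_\Ga,\omega)-\dim\omega\cdot h^{(2)}_{0,q}(X_\Ga)\Big),
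$$
and $R_\omega(s)=Z_\omega(s)\,s^{-n_0}/c(X_\Ga,\omega)$ satisfies
$$
R_\omega(0)=\frac{T_{hol}(X_\Ga,\omega)}{T^{(2)}_{hol}(X_\Ga)^{\dim\omega}} .
$$
\end{theorem}

\prf The continuation is given by Theorem \ref{cont}. Let $\vartheta=\Theta-\dim\omega\cdot\Theta^{(2)}$. Then $\vartheta(t)=O(e^{-\varepsilon/t})$ as $t\to0$ by Proposition \ref{global}, and $\vartheta(t)=n_0+O(e^{-\varepsilon t})$ as $t\to\infty$. By (\ref{logZ}) and (\ref{sums}),
\begin{equation}\label{det}
\prod_\beta Z_\beta\Big(\sqrt{\la+s_\beta^2}\Big)=\exp\Big(-\int_0^\infty\vartheta(t)\,e^{-t\la}\,\frac{dt}t\Big)
\end{equation}
for large $\la$. By analytic continuation this holds for all $\la>0$. We compare the two sides as $\la\to0$.

Let $\cal T$ be the quotient of torsions in the theorem. Splitting the Mellin transform at $t=1$ gives
$$
\log{\cal T}=-\int_0^1\vartheta(t)\,\frac{dt}t-\int_1^\infty(\vartheta(t)-n_0)\,\frac{dt}t-n_0\Ga'(1).
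$$
Since $\int_1^\infty e^{-t\la}\,dt/t=-\log\la+\Ga'(1)+o(1)$, the right hand side of (\ref{det}) is asymptotic to ${\cal T}\la^{n_0}$.

Let $Z_\beta(s+s_\beta)\sim a_\beta s^{n_\beta}$ as $s\to0$. As $(\la+s_\beta^2)^{1/2}-s_\beta\sim\la/2s_\beta$, the left hand side of (\ref{det}) is asymptotic to $\prod_\beta a_\beta(\la/2s_\beta)^{n_\beta}$. Hence $\sum_\beta n_\beta=n_0$ and $\prod_\beta a_\beta=c(X_\Ga,\omega)\,{\cal T}$.\qed

For example, let $X_\Ga$ be a surface of curvature $-1$ and let $\omega$ be trivial. There is one root, $s_\beta=1/2$, and $Z_\omega(s)$ is Selberg's zeta function at $s+1$. We have $n_0=1$ and $c(X_\Ga,\omega)=1$, and the theorem is the classical formula for the derivative of that function at $1$.

\subsection{Comparison with Deitmar's zeta function}\label{compare}

In \cite{D11} the lattice is neat and the factors of $Z_\omega$ are indexed differently. We recall the definitions made there and translate them. Nothing above depends on this.

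The set $\CE(\Ga)$ is the disjoint union of sets $\CE_P(\Ga)$, where $P$ is the conjugacy class of the parabolic subgroup with Levi component $L$ on whose nilradical $\n_P$ the element $\ga$ acts contractingly. For each $P$, the group $M$ is written up to isogeny as $M_1\times M_2$, with $M_2$ Hermitian, and there are decompositions of $K_M$-modules
$$
\p_+\cong\C\oplus\p_{M_1}\oplus\p_{M_2,+}\oplus\n_+,\qquad
\wedge^c\n_+=\bigoplus_i\sigma_i^c\otimes\tau_i^c .
$$
Here $\sigma_i^c$ and $\tau_i^c$ are irreducible representations of $M_1$ and $K_{M_2}$. Let $\epsilon^2=\wedge^{top}\p_{M_2,+}$, write $\nu(\cdot)$ for the infinitesimal character, and put
$$
s_i^c=|\rho|^2-|\nu(\sigma_i^c)|^2-|\nu(\tau_i^c\otimes\epsilon)|^2 .
$$
For $\Psi_\tau(b)=\tr\tau(b)/\det(1-b\mid\p_{M_2,-})$ let
$$
L^{M_2}(\ga,\tau)=\frac{\varpi(D_{M_2}\Psi_\tau)(k)}{\varpi(D_{M_2})(k)} ,
$$
where $D_{M_2}$ is the Weyl denominator and $\varpi$ is the product of the derivatives along the positive roots of the centralizer of $k$ in $M_2$. Finally,
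$$
\log Z_{P,c,i}(s)=-\sum_{[\ga]\in\CE_P(\Ga)}\frac{\chi_1(X_\ga)\tr\omega(\ga)\tr\sigma_i^c(k)\,L^{M_2}(\ga,\tau_i^c)}{\det(1-\ga\mid\n_P)}\;\frac{e^{-sl_\ga}}{\mu_\ga}.
$$
Deitmar's zeta function is the product of the factors $Z_{P,c,i}(s+|\rho_P|+\sqrt{s_i^c})^{(-1)^c}$. His constant is the product of the numbers $2\sqrt{s_i^c}$, each raised to the order of the corresponding factor at $s=0$.

In stating this we have corrected some slips in the arXiv text of \cite{D11}.
\begin{itemize}
\item The exponent $(-1)^c$, present in its determinant formula, is dropped in its final theorem.
\item The number $s_i^c$ is printed with the opposite sign and without $|\rho|^2$. The order $n_0$ is printed with the opposite sign and without $\omega$. The example of a surface shows that both must be read as here.
\item The module $\n_+$ appears as its dual, and the $\rho$-shift of the Weyl denominator is suppressed in $L^{M_2}$.
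\end{itemize}

\begin{proposition}
For every real number $u$,
$$
\prod_{\beta:\ s_\beta^2=u}Z_\beta(s)=\prod_{P,c,i:\ s_i^c=u}Z_{P,c,i}(s+|\rho_P|)^{(-1)^c}.
$$
Hence $Z_\omega$ and $c(X_\Ga,\omega)$ are Deitmar's zeta function and constant.
\end{proposition}

\prf Fix $[\ga]\in\CE_P(\Ga)$. On $K_M$ we have $\p_+=\C\oplus V$, so the character in Lemma \ref{split} restricts to $\det(1-\,\cdot\mid V)$. Thus for $b=ze^Y$, with $Y\in\b_0$,
$$
\sum_\beta\frac{\chi_\beta(b)}{\det(1-b\mid\p_M)}=\sum_{c,i}(-1)^c\tr\sigma_i^c(b)\,\Psi_{\tau_i^c}(b).
$$
Multiply by $D_{M,c}D_{M,n}$. By (\ref{dirac}), the term of $\beta$ becomes a combination of exponentials $e^{\nu(Y)}$ with $|\nu|^2=|\rho|^2-s_\beta^2$. By Weyl's character formula, the term of $(c,i)$ becomes such a combination with $|\nu|^2=|\rho|^2-s_i^c$. Exponentials are linearly independent, so the identity remains true when both sums are restricted to $s_\beta^2=u=s_i^c$.

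Now put $b=ke^Y$, average over $W_\ga$ and let $Y\to0$. The term of $\beta$ gives $L_\beta(\ga)$. The function $\tr\sigma_i^c(ke^Y)$ is invariant and $D_{M_2}(ke^Y)$ is skew under the Weyl group of the centralizer of $k$ in $M_2$. So by l'H\^opital's rule the term of $(c,i)$ gives $(-1)^c\tr\sigma_i^c(k)L^{M_2}(\ga,\tau_i^c)$. Since
$$
|\det(1-\ga\mid\g/\l)|^{1/2}=e^{|\rho_P|l_\ga}\det(1-\ga\mid\n_P),
$$
the logarithms of the two products agree term by term.\qed

\end{document}
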